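# Canonical Decompositions of Haken 4–Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the JSJ–decomposition theorem for smooth Haken 4–manifolds, closed or with boundary. Apart from virtually polycyclic exceptions, such a manifold splits along a canonical family of smoothly embedded 3–dimensional tori and annuli into pieces which are simple or smoothly Seifert fibred. The proof is an induction on a hierarchy, and uses neither surgery nor stabilisation.

## 1 Introduction

Neumann and Swarup [NS] cut a Haken 3–manifold along its canonical annuli and tori and show that each piece is simple or fibred. We prove the corresponding theorem in dimension four, for the Haken manifolds of Foozwell and Rubinstein [FR1]. A *torus* is now a closed flat, Nil or Sol 3–manifold, and an *annulus* is an $I$–bundle over the 2–torus or Klein bottle. Everything is smooth, orientability is not assumed, and the boundary may carry a boundary pattern. The precise statement is Theorem 2.4.

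The decomposition of the fundamental group is known, by work of Kropholler and of Scott and Swarup. We have to show that it is induced by embedded hypersurfaces, and that a piece with the group of a Seifert manifold is Seifert fibred. In high dimensions these are problems for surgery theory, which is not available in dimension four. To our knowledge the only earlier theorem of this kind in dimension four is that of Leeb and Scott [LS], which requires a metric of non-positive curvature.

We use a hierarchy to cut the algebraic splitting into splittings of smaller manifolds, realise these inductively, and reassemble. All the matching then takes place in 3–manifolds. The method realises every splitting over torus groups, canonical or not (Theorem 3.1).

The result falls short of what one would like in two respects. We do not know whether it holds for aspherical 4–manifolds without a hierarchy. Also, our system is unique up to homotopy, and we make no claim about isotopy.

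## 2 Canonical Hypersurfaces and JSJ–Decomposition

Let $M$ be a compact connected smooth manifold, possibly with corners. Its codimension one faces are called *facets*, and we assume that no facet meets itself. A *hypersurface* $S$ is properly embedded, two-sided and transverse to all faces; it may be disconnected or empty. We write $M|S$ for $M$ cut along $S$, and call its components *pieces*. The two copies of each component of $S$ become new facets. Collars will be adjusted without comment.

**Definition 2.1.** A *cell* is a ball with corners, all of whose faces are balls, in which any family of pairwise intersecting facets meets in exactly one face. A manifold is *Haken* if finitely many successive cuts along connected hypersurfaces reduce it to cells. The least number of cuts is its *length*.

The Haken 4–manifolds of [FR1] satisfy this definition; see [DE]. They include aspherical surface bundles over surfaces and bundles over the circle with Haken fibre. The class is closed under gluing along boundary components, and every closed Haken 3–manifold bounds a member of it [FR2]. Note that the facets of a Haken manifold are Haken.

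We regard $M$ as an orbifold whose facets are mirrors. Its orbifold fundamental group $\Gamma$ is called *the group of $M$*, and $U$ denotes its universal orbifold cover. If $M$ is closed then $\Gamma=\pi_1M$. If $M$ has boundary but no corners, the fundamental group of the double has index two in $\Gamma$. In general, counting crossings of each facet modulo two gives a finite cover which is a closed manifold.

Suppose a group $\Gamma$ acts smoothly, properly and cocompactly on a manifold $U$ without boundary, and $U^F$ is contractible for each finite subgroup $F$. Then $U$ is a classifying space for proper actions, so it is unique up to equivariant, hence proper, homotopy equivalence. In particular
$$\dim U^F \text{ depends only on } \Gamma \text{ and } F. \tag{1}$$
We call $U$ a *$\Gamma$–model* if, in addition, the action is effective and point stabilisers are generated by commuting reflections.

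We call $M$ *aspherical* if its universal cover is a model, and $S$ *incompressible* if the pieces of $M|S$ are aspherical. A cell is aspherical. Indeed the nerve $\Lambda$ of its facets is a flag triangulation of a sphere, $\Gamma$ is the associated right-angled Coxeter group, and $U$ is the Davis complex [Da].

The lifts of a hypersurface $S$ cut $U$ into *chambers*. The *dual tree* $X$ has an edge $s$ for each lift $U_s$ and a vertex $w$ for each chamber $U_w$. The corresponding piece is $M_w=U_w/\Gamma_w$. Let $W_w$ be the free product of groups $\langle r_s\rangle$ of order two, one for each edge $s$ at $w$. Put
$$\hat\Gamma_w=W_w\rtimes\Gamma_w,\qquad \hat U_w=(W_w\times U_w)/\!\sim,$$
where $(g,y)\sim(gr_s,y)$ for $y\in U_s$.

**Lemma 2.2.** *Let $S$ be incompressible. Then $M$ is aspherical, each $U_s$ is a $\Gamma_s$–model, and finite subgroups of $\Gamma_w$ have contractible fixed sets in $U_w$. The piece $M_w$ has group $\hat\Gamma_w$ and universal cover $\hat U_w$. No vertex of $X$ has valence one.*

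In particular Haken manifolds are aspherical.

**Proof.** In the universal cover $U'$ of a piece, the new facets lift to disjoint separating walls, each the fixed set of a reflection. The closure $V$ of a complementary region is a strict fundamental domain for the free product of the reflections in its walls. Thus $V$ is a retract of $U'$, equivariantly for its stabiliser, and its fixed sets are contractible. So are the fixed sets in its walls, since they are fixed sets in $U'$.

Glue copies of these regions along their walls, following the Bass–Serre tree of the resulting graph of groups. This gives a simply connected cover of $M$, hence $U$. The fixed set of a finite subgroup is a tree of contractible sets glued along contractible sets.

If $s$ were the only edge at $w$, then $U_s\to U_w$ would be an equivariant, hence proper, homotopy equivalence. But the locally finite mod 2 fundamental class of $U_s$ would bound in $U_w$. ∎

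We write VPC$n$ for "virtually polycyclic of Hirsch length $n$".

**Definition 2.3.** Let $M$ be an aspherical 4–manifold.

- A connected incompressible hypersurface is *toral* if its group is VPC3. Two toral hypersurfaces are *homotopic* if their groups are conjugate in $\Gamma$.
- A toral hypersurface is *canonical* if every VPC3 subgroup of $\Gamma$ fixes a vertex of its dual tree.
- A *JSJ–system* is a hypersurface whose components are canonical and include exactly one member of each homotopy class of canonical hypersurfaces.
- A piece $M_w$ is *simple* if every VPC3 subgroup of $\Gamma_w$ is commensurable with the stabiliser of an edge at $w$.
- $M$ is *Seifert fibred* if there are a normal subgroup $K\cong\mathbb Z^2$ of $\Gamma$, a proper action of $\Gamma/K$ on a plane $B$, and an equivariant smooth fibre bundle $U\to B$.

If $M$ has no corners, toral hypersurfaces are tori and annuli. An essential map of a torus or annulus into $M$ gives a VPC3 subgroup of $\Gamma$, so by Lemma 2.2 it can be homotoped, as a map of pairs, off any canonical hypersurface. A Seifert fibration descends to a fibration of $M$ over the 2–orbifold $B/\Gamma$ with flat fibres. The case where the general fibre has boundary corresponds to the $I$–bundles of dimension three.

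**Theorem 2.4.** *Let $M$ be a Haken 4–manifold whose group is not virtually polycyclic. Then $M$ has a JSJ–system $N$ such that every piece of $M|N$ is Haken, and is simple or Seifert fibred. In each non-simple piece the facets coming from $N$ are unions of fibres.*

The proof occupies Sections 3 to 5. We need the classical rigidity theorems in the following form.

**Theorem 2.5.** *Any two $\Gamma$–models of dimension at most three are equivariantly diffeomorphic, and any two equivariant diffeomorphisms between them are equivariantly isotopic.*

Indeed, there is an equivariant homotopy equivalence, unique up to equivariant homotopy. In the quotients these become face-preserving maps and homotopies. The faces are compact aspherical manifolds of dimension at most three, and one applies the following facts to them in order of increasing dimension.

- A homotopy equivalence which is a diffeomorphism on the boundary is homotopic rel boundary to a diffeomorphism.
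- A homotopy between diffeomorphisms which is an isotopy on the boundary deforms, rel ends and boundary, to an isotopy.

For sufficiently large 3–manifolds see [Wa], [He, Theorem 13.6] and [Ha]. For the other closed ones, use geometrisation, Mostow rigidity and [Sc, BO, GMT], together with the fact that central elements come from circle actions.

Theorem 2.5 also shows that toral hypersurfaces with conjugate groups are homotopic in the usual sense. We record two further consequences.

**Lemma 2.6.** *Let $F^-$ and $F^+$ be incompressible surfaces in an aspherical 3–manifold with universal cover $P$. Any equivariant isomorphism of their dual trees is induced by an equivariant isotopy of $P$.*

**Proof.** We may assume the surfaces are nonempty. For each vertex $v$, the spaces $\hat P^-_v$ and $\hat P^+_v$ are models for the same group, so they are equivariantly diffeomorphic. The diffeomorphism matches the walls of the reflections $r_e$. There are at least two of these, so it takes the chamber $P^-_v$ to $P^+_v$.

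Make these choices equivariantly. Each lift of $F^-$ receives two diffeomorphisms, one from each side, and they are equivariantly isotopic. After adjustment in collars we obtain an equivariant diffeomorphism of $P$ inducing the given isomorphism. It is equivariantly isotopic to the identity. ∎

**Lemma 2.7.** *Let $\Gamma$ act on $\mathbb R$ as a discrete cocompact group of isometries. Let $q\colon U\to\mathbb R$ and $q'\colon U'\to\mathbb R$ be equivariant submersions from $\Gamma$–models of dimension at most four. Then $q=q'f$ for some equivariant diffeomorphism $f$.*

**Proof.** Invariant connections trivialise $q$ and $q'$. The two fibres over a point $t$ are therefore models for a quotient of $\Gamma_t$, which is the same quotient by (1). Let $H$ be the kernel of the action on $\mathbb R$, and $[0,1]$ a fundamental interval.

If $\Gamma/H$ is dihedral, choose equivariant diffeomorphisms of the fibres over $0$ and over $1$. If it is cyclic, choose one over $0$ and translate it to $1$. In either case the two are $H$–equivariantly isotopic. The isotopy defines $f$ over $[0,1]$, and we extend equivariantly. ∎

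## 3 Realising Splittings by Hypersurfaces

From now on $M$ is a Haken 4–manifold. A *toral tree* is a tree on which $\Gamma$ acts without inversions, with finite quotient, with VPC3 edge stabilisers and with no vertex of valence one. A point is allowed. Toral trees, and dual trees of incompressible hypersurfaces, are *minimal*: they have no proper invariant subtree.

**Theorem 3.1.** *Every toral tree $T$ is equivariantly isomorphic to the dual tree of a hypersurface $N\subset M$ for which $M|N$ is Haken.*

Give $U$ an invariant Riemannian metric, and write $A\prec B$ if $A$ lies within bounded distance of $B$. By Lemma 2.2, a half-space bounded by a lift of an incompressible hypersurface is *deep*: it has points arbitrarily far from its boundary.

We use two standard facts. First, if nonempty sets $A\prec B$ are invariant and cocompact under subgroups $G_A$ and $G_B$, then $G_A\cap G_B$ has finite index in $G_A$. Second, a virtually polycyclic group acting on a tree either fixes a point or acts cocompactly on a unique line, its *axis*. Homology has $\mathbb Z/2$ coefficients.

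**Lemma 3.2.** *Let $C\le\Gamma$ be torsion-free and VPC3. Then $U/C$ has at most two ends. If it has two, every cycle representing the generator $[C]$ of $H_3(U/C)$ separates them, and every neighbourhood of an end contains such a cycle.*

**Proof.** As $C$ is a Poincaré duality group of dimension three, $H^1_c(U/C)\cong H_3(C)\cong\mathbb Z/2$. The reduced zeroth cohomology of the space of ends injects into this group. If there are two ends, the generator is nonzero on proper arcs joining them, and is dual to the compact frontier of a neighbourhood of either end alone. ∎

**Lemma 3.3.** *Let $X$ be the dual tree of an incompressible hypersurface, and $C$ a VPC3 subgroup. Let $X_C$ be the subtree of points fixed by finite index subgroups of $C$. A vertex lying on two edges of $X_C$ has valence two in $X$. Thus, unless $X$ is a line, $X_C$ is empty, a point or a bounded segment.*

**Proof.** We may assume that $C$ is torsion-free and fixes the two edges $s$ and $s'$. The 3–manifolds $U_s/C$ and $U_{s'}/C$ have nonzero $H_3$, so they are closed. The half-spaces beyond them account for both ends of $U/C$. Hence the region between them is compact modulo $C$, and cannot contain the deep half-space beyond a third edge.

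If $X$ is not a line, every vertex is within bounded distance of a vertex of valence at least three. This gives the last statement. ∎

**Proof of Theorem 3.1.** We may assume that $T$ is not a point, and we induct on the length of $M$. The *sides* of an edge are the two components left by removing its interior.

**Case A.** *$M$ is a cell.*

Regard $M$ as a fundamental domain in $U$. The vertices of the nerve $\Lambda\cong S^3$ are the generating reflections. Its triangles and tetrahedra correspond to the edges and vertices of $M$.

For each vertex $p$ of $M$ choose a vertex $\psi(p)$ of $T$ fixed by the finite group $\Gamma_p$. Do this so as to minimise the sum of $d(\psi(p),\psi(q))$ over the edges $pq$ of $M$. Extend $\psi$ geodesically over the 1–skeleton, and call its image $T_0$. This is not a point, since $\Gamma$ has no fixed point. The 1–skeleton of each facet maps into the fixed tree of the reflection in that facet.

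For an edge $e$ of $T_0$, let $J_e\subset\Lambda$ be the full subcomplex on the generators which fix $e$. If $\psi(pq)$ contains $e$, the triangle of $pq$ lies in $J_e$. So tetrahedra whose interiors lie in the same component of $\Lambda-J_e$ are sent to the same side of $e$.

If $\Lambda-J_e$ were connected, all the tetrahedra sent to one of the sides would lie in $J_e$. We could send them instead to the far endpoint of $e$ and decrease the sum. Thus $J_e$ separates $\Lambda$.

The Coxeter group of $J_e$ lies in $\Gamma_e$, so it is the product of a finite group and at most three infinite dihedral groups. Hence $J_e$ is a cone or a join of at most three 0–spheres. By Alexander duality it is an octahedral 2–sphere. Its two complementary balls are sent to opposite sides of $e$. So the midpoint of $e$ has exactly eight preimages under $\psi$, one for each triangle of $J_e$. Label them $e$.

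We now build $N$ face by face.

- The boundary of a 2–face has zero or two points with each label. Pairs with different labels are unlinked, since they come from a closed path in a tree. Join the pairs by disjoint arcs.
- On the boundary of a facet, the arcs with a given label form at most one quadrilateral. Span the quadrilaterals by disjoint discs.
- On $\partial M$, the discs with a given label form the boundary of a cube. Span these spheres by disjoint standard 3–balls.

Let $N$ be the union of these cubes. All pieces and their faces are balls, by Alexander's theorem. Cutting along the cube labelled $e$ replaces $\Lambda$ by the two complexes obtained by coning off $J_e$ in its complementary balls. These are flag because $J_e$ is full, and the octahedra of the remaining cubes stay full. So the pieces of $M|N$ are cells.

The cubes and pieces in $M$ are arranged as the edges and vertices of $T_0$, and those meeting a facet have labels fixed by its reflection. So the labelling extends to an equivariant simplicial map from the dual tree of $N$ to $T$. This map is onto, by minimality.

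If it is not injective, it identifies two edges at some vertex $v$ of $T_0$. Their stabilisers are VPC3 subgroups of a single VPC3 group, so $v$ has valence two by Lemma 3.3. One of its edges, $e$, lies in $T_0$. The other does not, so it is $re$ for the reflection $r$ in some facet which meets the piece $v$ but not the cube $e$. Then $r\notin J_e$, so $r$ moves $e$ in $T$. This contradiction finishes Case A.

**Case B.** *$M$ is not a cell.*

Let $S$ be the first hypersurface of a shortest hierarchy, and $X$ its dual tree.

**Case B1.** *$X$ is a line, and some edge stabiliser $\Gamma_e$ of $T$ fixes a vertex of $X$.*

The kernel $H$ of the action on $X$ is the group of $S$. It is commensurable with $\Gamma_e$, since $H\cap\Gamma_e$ is VPC3 and so acts cocompactly on $U_s$. Thus $H$ fixes a point of $T$ and, being normal, acts trivially on $T$. So $T$ is a minimal tree for the cyclic or dihedral group $\Gamma/H$, and is therefore a subdivision of $X$. Take $N$ to consist of parallel copies of $S$. The extra pieces $S\times I$ are Haken.

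**Case B2.** *The remaining case.*

To each edge $e$ of $T$ we assign a $\Gamma_e$–invariant subset $L_e$ of $X$. If $\Gamma_e$ has an axis, $L_e$ is that axis. Otherwise the commensurator of $\Gamma_e$ preserves the bounded tree $X_{\Gamma_e}$, and $L_e$ is a vertex fixed by the commensurator. We choose these vertices equivariantly, and so that
$$L_e=L_{e'}\quad\text{whenever }\Gamma_e\text{ and }\Gamma_{e'}\text{ are commensurable}. \tag{2}$$
The hypersurface for $e$ will run through exactly the chambers along $L_e$.

Choose an equivariant piecewise linear map $\phi\colon U\to T$. Let $Y_e$ be the preimage of the midpoint of $e$. These sets are $\Gamma_e$–cocompact and form a locally finite family. For a side $h$ of $e$, let $U(h)$ be the preimage of $h$ together with the adjacent closed half of $e$. Write $\bar h$ for the other side.

Since $h$ is unbounded, $U(h)\not\prec Y_e$. Also, if $h_1$ and $h_2$ are disjoint sides of edges $e_1$ and $e_2$, possibly equal, then
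$$A\prec U(h_1)\text{ and }A\prec U(h_2)\quad\Longrightarrow\quad A\prec Y_{e_1}\text{ and }A\prec Y_{e_2}. \tag{3}$$

Let $x$ be a vertex or edge of $X$ not contained in $L_e$. The edge by which one leaves $L_e$ in the direction of $x$ determines a closed half-space $H(e,x)\supset U_x$. This half-space misses the interior $Z_e$ of the union of the chambers along $L_e$.

Take a torsion-free subgroup $C$ of finite index in $\Gamma_e$. The sides of $e$ give the two ends of $U/C$. As $Z_e$ is contractible, $Z_e/C$ contains a cycle representing $[C]$. By Lemma 3.2, $H(e,x)$ lies within some distance $\delta$ of $U(h)$, for one of the sides $h$ of $e$. There are finitely many orbits of edges, so one $\delta$ serves for all $e$ and $x$.

Since $Y_e\prec Z_e$ and $H(e,x)$ is deep,
$$H(e,x)\not\prec Y_e. \tag{4}$$
So by (3) the side $h$ is unique. Call it $h(e,x)$, and define
$$T_x=\bigcap_{\{e\,:\,x\not\subset L_e\}}h(e,x).$$
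This is $\Gamma_x$–invariant, and $T_s\subset T_w$ whenever $s$ is an edge at $w$.

**Claim 1.** *If $s$ is an edge of $L_e$, then $U_s\not\prec U(h)$ for each side $h$ of $e$.*

Choose $C$ as above, acting on $L_e$ by translations. The image of $U_s$ in $U/C$ is dual to a nonzero class $u\in H^1(C)$. If $U_s\prec U(h)$, this image misses a neighbourhood of one end, and so misses a cycle representing $[C]$. Then $u\cap[C]=0$, contrary to Poincaré duality for $C$.

**Claim 2.** *$T_x$ is a nonempty subtree, and its edges are exactly those $e$ with $x\subset L_e$.*

Suppose that $h(e_1,x)$ and $h(e_2,x)$ are disjoint. Let $s$ be $x$, or an edge at $x$. By (3), $U_s\prec Y_{e_i}$, so $\Gamma_s$ is virtually contained in each $\Gamma_{e_i}$. As $\Gamma_s$ has a 3–dimensional model, it is VPC3, and the three groups are commensurable. By (2), $H(e_1,x)=H(e_2,x)$, and now (3) contradicts (4). So the sides $h(e,x)$ meet pairwise.

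Only finitely many $Y_e$ come within distance $\delta$ of a given point of $U_x$. Hence all but finitely many of these sides contain some given vertex $v_0$. By Helly's theorem the remaining sides have nonempty intersection, and the point of this intersection nearest to $v_0$ lies in $T_x$.

By definition $e\not\subset T_x$ if $x\not\subset L_e$. For the converse, suppose that $x\subset L_{e_2}$ and $x\not\subset L_{e_1}$, but that $e_2$ does not lie in $h_1=h(e_1,x)$. Then $h_1$ lies in one side of $e_2$, and $U_x\prec U(h_1)$. If $L_{e_2}$ is a line this contradicts Claim 1. Otherwise $L_{e_2}=x$, so $Y_{e_2}\prec U_x\prec U(h_1)$. Also $Y_{e_2}\subset U(\bar h_1)$, so $Y_{e_2}\prec Y_{e_1}$. The two stabilisers are then commensurable, which contradicts (2). This proves Claim 2.

For a vertex $w$ of $X$, reflect $T_w$ in its subtrees $T_s$:
$$\hat T_w=(W_w\times T_w)/\!\sim,\qquad (g,t)\sim(gr_s,t)\text{ for }t\in T_s.$$
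This is a tree, being a tree of trees glued along nonempty subtrees. The group $\hat\Gamma_w$ acts on it without inversions, and the fixed tree of $r_s$ is $T_s$.

**Claim 3.** *$\hat T_w$ is a toral tree for $\hat\Gamma_w$.*

The quotient is finite, because each $L_e/\Gamma_e$ is finite. Let $e$ be an edge of $T_w$. If $L_e=w$, its stabiliser is $\Gamma_e$. If $L_e$ is a line, with edges $s$ and $s'$ at $w$, its stabiliser is $\langle r_s,r_{s'}\rangle\rtimes(\Gamma_e\cap\Gamma_w)$. Here the second factor is VPC2, so in both cases the stabiliser is VPC3.

Suppose that $v\in T_w$ has valence one in $\hat T_w$. Let $e$ be its edge, and $h$ the side of $e$ in $T$ containing $v$. Then $T_w\cap h=\{v\}$, and each $T_s$ containing $v$ contains $e$.

Let $x$ be $w$, or an edge of $L_e$ at $w$. Follow $\phi$ by the projection $T\to T_x$. This sends a compact fundamental set for $\Gamma_x$ in $U_x$ into a finite subtree, and sends $U_x\cap U(h)$ into the terminal half-edge at $v$. Hence $U_x\cap U(h)$ is cocompact under $\Gamma_x\cap\Gamma_e$, and so $U_x\prec U(\bar h)$.

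If $L_e$ is a line this contradicts Claim 1. If $L_e=w$, then for each $s$ at $w$ the tree $T_s$ omits $e$, hence omits $v$, and so $h(e,s)=\bar h$. Now $U$ is the union of $U_w$ and the half-spaces $H(e,s)$, so $U\prec U(\bar h)$. This is impossible, and Claim 3 follows.

By induction, each piece $M_w$ contains a hypersurface $N_w$ with dual tree $\hat T_w$ and with $M_w|N_w$ Haken.

**Claim 4.** *The lifts and chambers of $N_w$ meeting $U_w\subset\hat U_w$ are those labelled by $T_w$. The surface which $N_w$ induces in $U_s/\Gamma_s$ is incompressible, with dual tree $T_s$.*

Those meeting $U_w$ form a subtree $T'$. Both $T'$ and $T_w$ are $\Gamma_w$–invariant strict fundamental domains for $W_w$, and both meet the fixed tree of every $r_s$. If they were disjoint, an edge between them would be fixed by $W_w$, and so would belong to both. So they intersect, and by Helly's theorem $T'\cap T_w$ meets each of these fixed trees. Its $W_w$–orbit is then an invariant subtree, hence all of $\hat T_w$. Strictness gives $T'=T_w$.

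A lift or chamber meets $U_s$ exactly when $r_s$ preserves it. The intersection is then its fixed set, which is connected by Lemma 2.2. So the induced surface has dual tree $T_s$. It cuts $S$ into facets of $M_w|N_w$, so it is incompressible. This proves Claim 4.

We now have two incompressible surfaces in $S$, one from each side, with the same dual tree. By Lemma 2.6, an isotopy in a collar of $S$ makes them agree, together with all labels. The $N_w$ then fit together to form a hypersurface $N$.

The lifts labelled $e$, one in each chamber along $L_e$, join up to form a single lift of $N$. So the labels define an equivariant simplicial map from the dual tree of $N$ to $T$ which is bijective on edges, and hence is an isomorphism. Finally, $M|N$ is Haken, because cutting it along $S$ gives the manifolds $M_w|N_w$. ∎

## 4 Fibred Pieces

Let $K$ be a nontrivial virtually polycyclic normal subgroup of $\Gamma$. On a minimal tree, either $K$ acts trivially or the tree is the axis of $K$.

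We call $U$ a *$K$–product* if it is equivariantly diffeomorphic to $P\times\mathbb R$, where $\Gamma$ acts on the factors separately, its image on $\mathbb R$ is a discrete group of isometries, and $K$ acts cocompactly on $\mathbb R$.

**Lemma 4.1.** *If $M$ is a cell then $U$ is a $K$–product.*

**Proof.** A parallel copy of the facet $F$ of a generator $r$ is incompressible, and its group is generated by the link of $r$ in $\Lambda$. These groups have trivial intersection. So for some $r$ the dual tree is the axis of $K$.

The group of the link then has index two in the group generated by all the generators other than $r$. Thus there is just one generator outside the star of $r$, and it commutes with the link. So $\Lambda$ is the suspension of the link, and $M$ has the face structure of $F\times I$. We construct a diffeomorphism $M\cong F\times I$ face by face, using the fact that diffeomorphisms of spheres of dimension at most three extend over balls [Ce]. ∎

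**Proposition 4.2.** *Suppose that two reflections $a$ and $b$ generate an infinite normal subgroup $D$ of $\Gamma$. Then $U$ is a $D$–product.*

In any $D$–product, $a$ and $b$ both reverse $\mathbb R$ and so, being reflections, act trivially on $P$. The region between their walls is therefore $P\times I$. We normalise them to be the reflections of $\mathbb R$ in $0$ and $1$. Each automorphism of $D$ is induced by a unique isometry of $\mathbb R$, so the action of $\Gamma$ on $\mathbb R$ is determined in advance.

**Proof.** We induct on length, starting with Lemma 4.1. Let $S$ and $X$ be as in Case B.

Suppose $X$ is the axis of $D$. Each $W_w$ is an infinite normal subgroup of $\hat\Gamma_w$ generated by two reflections. By induction each chamber is equivariantly a product with an interval. Placing these end to end makes $U$ a $D$–product.

Suppose instead that $D$ acts trivially on $X$. Then it commutes with $W_w$ and is normal in $\hat\Gamma_w$, so $\hat U_w$ is a $D$–product by induction. Each $r_s$ acts trivially on $\mathbb R$. So the product structure restricts to $U_w$ and to its walls.

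Thus $U_s$ has two structures $P^\pm_s\times\mathbb R$, one from each side. Regard the surfaces $P_s^\pm$ as the fibres over $\frac12$. They are models for a quotient of $\Gamma_s/D$, the same quotient by (1), so they are equivariantly diffeomorphic. The two product structures therefore differ by an equivariant diffeomorphism of $U_s$. This is equivariantly isotopic to the identity, so the structures can be matched along $S$. ∎

Applying this to the chambers, as in the second paragraph of the proof, gives the following alternative for any $K$.

**Lemma 4.3.** *Either $U$ is a $K$–product, or $M$ is not a cell and $K$ acts trivially on the dual tree of the first hypersurface of a shortest hierarchy.* ∎

**Proposition 4.4.** *If $\Gamma$ has a normal subgroup $K\cong\mathbb Z^2$, then $M$ is Seifert fibred with respect to $K$. The wall of any reflection commuting with $K$ is a union of fibres.*

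**Proof.** The last statement holds for any Seifert fibration. The fibres are planes on which $K$ acts cocompactly. An involution of such a plane which commutes with $K$ has a nonempty connected $K$–invariant fixed set, and so is the identity.

For the first statement we induct on length, using Lemma 4.3.

**Case 1.** *$K$ acts trivially on the dual tree of the first hypersurface $S$.*

Then $K$ is normal in each $\hat\Gamma_w$, so each $\hat U_w$ fibres over a plane. The walls $U_s$ are unions of fibres. Thus $U_w$ fibres over a contractible surface $B_w$ bounded by lines.

Each $U_s$ now fibres over a line in two ways. The two proper cocompact actions of $\Gamma_s/K$ on these lines are conjugate. By Lemma 2.7 the two fibrations differ by an equivariant diffeomorphism of $U_s$, so by Theorem 2.5 they can be matched by an isotopy. Then $U$ fibres over the union of the $B_w$, which is a plane.

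**Case 2.** *$U=P\times\mathbb R$ is a $K$–product.*

We construct a fibred model and compare it with $U$. Let $H$ be the kernel of the action on $\mathbb R$. Then $K\cap H$ is infinite cyclic, and $H/(K\cap H)$ has finite index in $Q=\Gamma/K$. Apply the Seifert fibre space theorem [CJ, Ga] to a closed orientable manifold finitely covering $P/H$. It shows that $Q$ is virtually the group of a closed aspherical surface.

So $Q$ acts properly and cocompactly by isometries on a Euclidean or hyperbolic plane $B$. In the hyperbolic case this is Kerckhoff's theorem [Ke]. The Seifert construction [LR] lifts this to a smooth action of $\Gamma$ on $U_0=\mathbb R^2\times B$, affine on the fibres, in which $K$ acts as a lattice of translations.

We check that $U_0$ is a $\Gamma$–model. The fixed set of a finite subgroup is an affine bundle over a convex subset of $B$, so it is contractible. By (1), the action is effective and reflections of $U$ act as reflections of $U_0$. Let $F$ be a point stabiliser in $U_0$, and let $F'\supset F$ be the pointwise stabiliser of $U^F$. Then $F'$ is generated by commuting reflections. By (1) again, $U_0^{F'}=U_0^F$, so $F'=F$.

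The translation action of $K$ on $\mathbb R$ defines a nonzero linear functional on $\mathbb R^2=K\otimes\mathbb R$. The affine functions on the fibres of $U_0$ with this linear part form a $Q$–equivariant affine line bundle over $B$. A partition of unity gives an equivariant section, and hence an equivariant submersion $U_0\to\mathbb R$. By Lemma 2.7, $U$ is equivariantly diffeomorphic to $U_0$. ∎

## 5 Properties of the JSJ–Decomposition

We use the following algebraic theorem. It is the case of empty boundary of [SS3, Theorem 3.14], restated in [RSS, Section 2], together with the uniqueness of algebraic regular neighbourhoods [SS2].

A vertex of a $G$–tree is *Fuchsian* if its stabiliser has a normal VPC2 subgroup with non-elementary Fuchsian quotient, and the incident edge stabilisers are the preimages of the boundary subgroups. This normal subgroup is unique.

**Theorem 5.1** (Scott–Swarup). *Let $G$ be the fundamental group of a closed orientable aspherical 4–manifold, and suppose $G$ is not virtually polycyclic. There is a minimal $G$–tree $T$ with VPC3 edge stabilisers, invariant under all automorphisms of $G$, such that every VPC3 subgroup has a finite index subgroup fixing an edge or a Fuchsian vertex.*

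**Proof of Theorem 2.4.** Apply Theorem 5.1 to a torsion-free, orientation preserving normal subgroup $G$ of finite index in $\Gamma$. The tree $T$ is not a line, so only its identity automorphism commutes with $G$. Thus the action extends to $\Gamma$. After subdividing any inverted edges, $T$ is a toral tree.

Erase, one orbit at a time, the vertices of valence two whose two edges lie in different orbits. This preserves the last property in Theorem 5.1. Theorem 3.1 now gives a hypersurface $N$ with dual tree $T$ and with Haken pieces.

Suppose $v$ is not Fuchsian. A VPC3 subgroup of $\Gamma_v$ virtually fixes some other point of $T$, and so virtually fixes an edge at $v$. Thus $M_v$ is simple.

Suppose $v$ is Fuchsian. Take a characteristic subgroup $K\cong\mathbb Z^2$ of the normal VPC2 subgroup of $G_v$. It is normal in $\Gamma_v$ and fixes the edges at $v$. So it commutes with $W_v$ and is normal in $\hat\Gamma_v$. By Proposition 4.4, $M_v$ is Seifert fibred and the facets coming from $N$ are unions of fibres.

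It remains to show that $N$ is a JSJ–system. Every VPC3 subgroup fixes a point of $T$, so the components of $N$ are canonical. By Lemma 3.3, two edges with the same stabiliser are joined through vertices of valence two, and so lie in the same orbit. Thus no two components are homotopic.

Now let $F$ be any canonical hypersurface, $\tilde F$ a lift, and $C$ its stabiliser.

Suppose first that $C$ is commensurable with some $\Gamma_e$. Then $C$ preserves the bounded segment $T_C$. By Lemma 3.2, the two half-spaces determined by any edge of $T_C$ are, up to finite Hausdorff distance, the two bounded by $\tilde F$. As $C$ preserves each of these, it cannot reverse $T_C$. So $C\le\Gamma_e$. The dual tree of $F$ is not a line either, and the same argument gives $\Gamma_e\le C$. Thus $F$ is homotopic to a component of $N$.

Otherwise a torsion-free subgroup $C_0$ of finite index in $C$ fixes a Fuchsian vertex $v$. Let $p\colon U_v\to B_v$ be the fibration, and give $B_v$ an invariant hyperbolic metric with geodesic boundary. The image of $C_0$ is infinite and virtually cyclic. Its axis $\ell$ is not a boundary line, since $C$ is not commensurable with an edge stabiliser. So $\ell$ is crossed by the axis of some $g\in\Gamma_v$.

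By Lemma 3.2, $p^{-1}(\ell)/C_0$ separates the two ends of $U/C_0$. Hence an orbit of $g$ goes arbitrarily far into both sides of $\tilde F$. So the VPC3 group $\langle K,g\rangle$ fixes no vertex of the dual tree of $F$, contrary to the assumption that $F$ is canonical. ∎

## 6 Other Versions of the Decomposition

If $\Gamma$ is virtually polycyclic, Lemma 4.3 with $K=\Gamma$ shows that $M$ fibres over a 1–orbifold with toral general fibre. In the closed case it is a torus bundle over the circle or a union of two twisted $I$–bundles. Together with Theorem 2.4 this gives an annulus–torus theorem.

**Proposition 6.1.** *If the group of a Haken 4–manifold has a VPC3 subgroup, then the manifold is Seifert fibred or contains a smoothly embedded toral hypersurface.* ∎

We have not excluded components of $N$ which are homotopic to a facet. By Proposition 4.2 these only cut off collars, and they may be discarded if one prefers the convention of [NS].

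One difficulty in weakening the Haken hypothesis is already visible in Case A. If the cells were merely contractible, as is allowed in [DE], we would have to span spheres in the boundary of a contractible 4–manifold by smooth 3–balls. We do not know how to do this.

## 7 Bibliographical Remarks

The 3–dimensional theorem is due to Jaco and Shalen [JS] and Johannson [Jo]. Its formulation by canonical surfaces, and the plan of matching fibrations block by block, come from [NS]. We test canonicity against singular tori and annuli, as in [SS1]. In dimension three this gives the JSJ–system rather than the finer W–system of [NS].

Theorem 5.1 was first proved, under a chain condition on centralisers, by Kropholler [Kr]. The general case depends on the algebraic torus theorem [DS]. Leeb and Scott [LS] suggested that the topological theorem might extend to aspherical manifolds, and proved it for closed manifolds of non-positive curvature.

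Cappell's splitting theorem [Ca] concerns higher dimensions. Its 4–dimensional versions [We, Kh] allow the hypersurface or the manifold to be changed. The examples announced in [OA] indicate that neither existence nor uniqueness of aspherical 4–manifolds can be deduced from the group alone. Open problems on Haken 4–manifolds are collected in [FR2].

Induction on a hierarchy is Waldhausen's method [Wa], and the use of mirrors for Haken $n$–manifolds follows Davis and Edmonds [DE]. The arguments with ends in Section 3 are in the spirit of Kropholler and Roller [KR]. The trees $T_x$ are a version of the fibres of Guirardel's core [Gu], and Case A is related to the visual decompositions of Mihalik and Tschantz [MT].
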